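# T-duality on the full loop space: a proof of the Han–Mathai conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Mathai conjectured that T-duality gives an isomorphism between the exotic twisted equivariant de Rham complexes of the free loop spaces of two T-dual circle bundles. We prove that these complexes are isomorphic, for torus bundles of any rank. We first give an explicit Hori formula on the full loop space. It is an isomorphism of complexes on forms that decay rapidly in the winding, and it exchanges winding and momentum. We then correct it at arbitrarily large winding and momentum to obtain an isomorphism on all smooth forms. This isomorphism is continuous, rotation equivariant and linear over the forms on the loop space of the base. We also show that a correction is unavoidable.

## 1. Introduction

### 1.1 The conjecture

Let $X$ be a second countable smooth manifold and let $T=\mathbb R^r/\mathbb Z^r$, with $r\ge1$. Let $Z,\hat Z\to X$ be principal $T$-bundles with connections $A,\hat A$ and curvatures $F,\hat F$. Suppose they carry gerbes with connection $\mathcal G,\hat{\mathcal G}$, with curvatures $H,\hat H$. We keep factors of $2\pi i$, so $A$ is $\mathbb R^r$-valued and $H$ is imaginary. Pullbacks are usually omitted.

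A *T-duality* is a connection-preserving isomorphism over $Z\times_X\hat Z$,
$$
\hat{\mathcal G}\cong\mathcal G\otimes\mathcal I_\beta,\qquad \beta=2\pi i\sum_jA_j\wedge\hat A_j+\Lambda. \tag{1.1}
$$
Here $\mathcal I_\beta$ is the trivial gerbe with curving $\beta$, and $\Lambda$ is an imaginary 2-form on $X$. Thus $\hat H=H+d\beta$, and both $H$ and $\hat H$ are $T$-invariant.

For the T-dual circle bundles considered by Han and Mathai, (1.1) is the Poincaré gerbe module of [HM25]. In any rank it is part of Waldorf's definition of geometric T-duality, to which every topological T-duality lifts [W22].

Write $S^1=\mathbb R/\mathbb Z$ and $LM=C^\infty(S^1,M)$. Let $(\tau_tx)(s)=x(s+t)$ be the rotation action and $K$ its generator. Put $d_K=d-\iota_K$ and $\underline\alpha=\int_0^1\mathrm{ev}_s^*\alpha\,ds$. Let $(\mathcal L,\nabla)$ be the holonomy line bundle of $\mathcal G$ on $LZ$, and set
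$$
C=\Omega(LZ,\mathcal L)=\prod_{p\ge0}\Omega^p(LZ,\mathcal L),\qquad D=\nabla-\iota_K+\underline H .
$$
The space $C$ is $\mathbb Z/2$-graded, and $D^2=-\frac{d}{dt}\big|_{t=0}\tau_t^*$ by [HM15]. Hats denote the corresponding objects for $\hat Z$.

The *loop space T-dual conjecture* [HM22, Introduction] says that, for $r=1$, a Hori formula gives a degree shifting isomorphism from the complex
$$
\big(\Omega^\bullet(LZ,\mathcal L)^{S^1}[[u,u^{-1}]],\ \nabla-u\iota_K+u^{-1}\underline H\big) \tag{1.2}
$$
to the corresponding complex for $\hat Z$. The part of (1.2) of total degree $k$ is $\prod_j\Omega^{k-2j}(LZ,\mathcal L)^{S^1}u^j$. Setting $u=1$ identifies it with the part of $C^{S^1}$ of parity $k$. We therefore work with $(C,D)$.

### 1.2 Previous results

The classical Hori map
$$\mathsf T_0\alpha=\int_{(Z\times_X\hat Z)/\hat Z}e^{-\beta}\alpha$$
is an isomorphism between the twisted complexes of invariant forms on $Z$ and $\hat Z$ [BEM, BHM]. For circle bundles, Han and Mathai proved the following.

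* The cohomology of (1.2) localises to $Z$. Hence the two complexes in the conjecture have isomorphic cohomology [HM15].
* The Hori map extends to non-invariant forms on the finite-dimensional space $Z$, exchanging momentum and winding [HM18].
* There are chain isomorphisms on the *winding q-loop spaces* [HM22]. These consist of loops for which $A(\dot x)$ is a constant integer and along whose projection both bundles have trivial holonomy. In that theorem $\mathcal L$ and $K$ are replaced by vertical versions.
* There is a chain isomorphism over the whole loop space for $LT$-*invariant* forms, with $\mathcal L$ and $K$ replaced by horizontal versions [HM25].

The last two are the strongest chain-level results I know of. Neither applies to the complex (1.2).

### 1.3 New results

For $x\in LZ$ define the *winding* and the *oscillation* by
$$
w(x)=\int_0^1A(\dot x(s))\,ds\in\mathbb R^r,\qquad o(x)=A(\dot x)-w(x)\in V .
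$$
Here $V$ is the Fréchet space of smooth maps $S^1\to\mathbb R^r$ with mean zero.

Let $\Gamma=\mathbb Z^r\times T\subset LT$ be the group of affine loops $s\mapsto ms+\theta$. We show in §3 that projection to $LX$, together with oscillation, makes both $LZ$ and $L\hat Z$ principal $\Gamma$-bundles over
$$B=LX\times V.$$
Our correspondence space is
$$
Y=LZ\times_BL\hat Z\ \subset\ L(Z\times_X\hat Z).
$$
Its projections to $LZ$ and $L\hat Z$ are surjective and have $r$-dimensional fibres. The isomorphism (1.1) transgresses to an isomorphism $P:\mathcal L\to\hat{\mathcal L}$ over $L(Z\times_X\hat Z)$. Define
$$
\mathsf T\omega=\int_{Y/L\hat Z}Pe^{-\underline\beta}\,\omega,\qquad
\hat{\mathsf T}\hat\omega=\int_{Y/LZ}P^{-1}e^{\underline\beta}\,\hat\omega. \tag{1.3}
$$
Integration over $\Gamma$ includes a sum over $\mathbb Z^r$. We therefore apply (1.3) to the subspaces $\mathcal S\subset C$ and $\hat{\mathcal S}\subset\hat C$ of forms that decay rapidly in the winding (Definition 3.2).

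Let $\iota_j$ be contraction with the $j$th generator of $T$. The *winding* and *momentum operators* are the graded commutators
$$
\mathbf W_j=-[D,\underline A_j]=w_j-\underline F_j,\qquad \mathbf M_j=-\tfrac1{2\pi i}[D,\iota_j].
$$
Let $\mathrm{res}:C\to\Omega(Z)^T$ be restriction to constant loops followed by averaging over $T$. We use the same symbol on the dual side.

**Theorem A (Hori formula on the full loop space).** *The map $\mathsf T:\mathcal S\to\hat{\mathcal S}$ is an isomorphism that shifts parity by $r$. Moreover:*

1. *$\hat{\mathsf T}\mathsf T$ and $\mathsf T\hat{\mathsf T}$ equal $(-1)^{r(r-1)/2}(2\pi i)^r$ times the identity.*
2. *$\mathsf T$ is $S^1$-equivariant and $\Omega(LX)$-linear, and $\mathsf TD=\hat D\mathsf T$.*
3. *$\mathsf T\mathbf W_j=\hat{\mathbf M}_j\mathsf T$ and $\mathsf T\mathbf M_j=\hat{\mathbf W}_j\mathsf T$.*
4. *$\mathrm{res}\circ\mathsf T=\mathsf T_0\circ\mathrm{res}$.*
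5. *The inclusion $\mathcal S\subset C$ has dense image and is an equivariant, $\Omega(LX)$-linear chain homotopy equivalence.*

**Theorem B (the conjectured isomorphism).** *For every $R>0$ there is an isomorphism of topological vector spaces $\Phi:C\to\hat C$, shifting parity by $r$, such that:*

1. *$\Phi$ is $S^1$-equivariant and $\Omega(LX)$-linear, and $\Phi D=\hat D\Phi$.*
2. *$\Phi|_{\mathcal S}$ is chain homotopic to $\mathsf T$.*
3. *$\Phi\omega=\mathsf T\omega$ whenever $\omega$ has winding and momentum at most $R$. This means that $\omega$ is supported in $\{|w|\le R\}$ and $\mathsf T\omega$ is supported in $\{|\hat w|\le R\}$.*
4. *$\mathrm{res}\circ\Phi=\mathsf T_0\circ\mathrm{res}$.*

*In particular, (1.2) and its dual are isomorphic as complexes of $\mathbb C[u,u^{-1}]$-modules, with degree shift $r$.*

Unlike $\mathsf T$, the map $\Phi$ depends on auxiliary choices. The next theorem shows that an isomorphism on all smooth forms cannot exchange winding and momentum exactly.

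**Theorem C (sharpness).** *No surjective linear map $\Phi:C^{S^1}\to\hat C^{S^1}$ satisfies $\Phi\mathbf W_1=\hat{\mathbf M}_1\Phi$.*

By Theorem A(3) and A(5), no $\Phi$ as in Theorem B can equal $\mathsf T$ on all of $\mathcal S$.

For comparison with [HM22], take $r=1$ and let $L^{\mathcal{DQ}}X$ be the set of loops along which both holonomies are trivial. The winding q-loop spaces are the parts of $LZ$ and $L\hat Z$ over $L^{\mathcal{DQ}}X\times\{0\}\subset B$. Over this set, $Y$ is the union of the $(m,n)$-loop correspondence spaces of [HM22].

**Sources of ideas.** The kernel $Pe^{-\underline\beta}$ is the twisted Bismut–Chern character [HM15] of the Poincaré module. Its horizontal version is the kernel in [HM25]. The form $\kappa$ in Lemma 3.1 appears in [HM22]. The view of T-duality as a canonical transformation on loop space goes back to [AAL]. The cutoffs in §5 are of the kind used by Paradan [P], and §6 uses the Eilenberg swindle.

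## 2. Conventions

**Forms.** In a chart $U\subset E$ of a Fréchet manifold, a $p$-form is a smooth map $U\times E^p\to\mathbb C$ that is alternating and multilinear in the last $p$ variables. The symbol $\Omega$ denotes the product over all degrees.

A *plot* is a smooth map from an open subset of some $\mathbb R^d$. A map on a Fréchet manifold is smooth if and only if its composite with every plot is smooth [KM]. We give spaces of forms the topology of $C^\infty$ convergence on compact sets after pullback along every plot.

To evaluate a form on smoothly varying vectors $v_a(y)$ along a plot $\mathrm p(y)$, pull it back along the plot $(y,t)\mapsto\mathrm p(y)+\sum t_av_a(y)$ in a chart. This shows that contraction with a vector field is continuous. It also shows that a series of forms which converges along every plot converges to a smooth form. Pullback, $d$, wedge product with a fixed form, and integration over a compact fibre are continuous as well.

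**Fibre integration.** We write fibre differentials on the right. Fibre integration is then left linear over forms on the base. For closed fibres it commutes, without signs, with a connection pulled back from the base and with contraction by a projectable vector field. To obtain the sign convention of [HM22], compose our maps with the parity operator.

**Transgression.** We use the following standard facts [Br, Chapter 6; W16; HM15].

* The holonomy bundle is a Hermitian line bundle with connection.
* Rotation lifts to it by parallel transport along the orbits, and the lift preserves the connection.
* It has a canonical flat trivialisation over constant loops.
* These structures are compatible with pullbacks, tensor products and connection-preserving isomorphisms of gerbes.
* The holonomy bundle of $\mathcal I_\beta$ is trivial, with connection $d-\iota_K\underline\beta$.

Thus (1.1) gives a unitary isomorphism $P:\mathcal L\to\hat{\mathcal L}$ over $L(Z\times_X\hat Z)$ with
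$$
\nabla P=-(\iota_K\underline\beta)P,\qquad P=1\text{ on constant loops}. \tag{2.1}
$$
It is rotation invariant because $\nabla_KP=0$. Since $\underline{\hat H}=\underline H+d\underline\beta$, we have $\hat DP=P(D+d_K\underline\beta)$. Hence
$$
\hat D\big(Pe^{-\underline\beta}\omega\big)=Pe^{-\underline\beta}D\omega . \tag{2.2}
$$
Exchanging $Z$ and $\hat Z$ replaces $(\beta,P)$ by $(-\beta,P^{-1})$. So every statement below has a dual.

## 3. The kernel is a Fourier kernel

Every loop $\gamma_0\in LX$ has a lift to $LZ$, because $T$ is connected. Parallel transport of this lift along short geodesics of $X$ gives a smooth section $\sigma_0$ of $LZ\to LX$ on a neighbourhood $O$ of $\gamma_0$.

For $g\in LT$, replacing $x$ by $xg$ adds $\dot g$ to $A(\dot x)$. Therefore
$$
\sigma(\gamma,v)=\sigma_0(\gamma)\,g,\qquad g(s)=\int_0^s\big(v-o(\sigma_0(\gamma))\big)(s')\,ds' \pmod{\mathbb Z^r},
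$$
is a section of $LZ\to B$ over $U=O\times V$. Two lifts of $\gamma$ have the same oscillation exactly when they differ by an element of $\Gamma$. So $LZ\to B$ is a principal $\Gamma$-bundle. The projection is $S^1$-equivariant, and $\underline A$ is a connection on this bundle.

Construct $\hat\sigma$ in the same way, and put
$$w_0=w\circ\sigma,\qquad \hat w_0=\hat w\circ\hat\sigma,\qquad \mathsf a=\sigma^*\underline A,\qquad \hat{\mathsf a}=\hat\sigma^*\underline{\hat A}.$$
The functions $w_0$ and $\hat w_0$ depend only on $\gamma$. Shrink $O$ so that they are bounded and $O$ is a convex chart. We call such an $O$, with its sections, *admissible*.

Over $b\in U$ use the coordinates $x=\sigma(b)\cdot(m,\theta)$ and $\hat x=\hat\sigma(b)\cdot(n,\hat\theta)$. Then
$$
w=w_0+m,\qquad \hat w=\hat w_0+n,\qquad \underline A=\mathsf a+d\theta,\qquad \underline{\hat A}=\hat{\mathsf a}+d\hat\theta .
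$$
A *sheet* is a component $O\times V\times T$ of $LZ|_O$ or $L\hat Z|_O$, obtained by fixing $m$ or $n$.

**Lemma 3.1.** *Over an admissible $O$ there are unit frames $\ell$ of $\mathcal L$ and $\hat\ell$ of $\hat{\mathcal L}$, constants $c_{mn}$ of modulus one, and a 2-form $\kappa$ on $U$, such that on $Y|_O$*
$$
P\ell=c_{mn}\,e^{2\pi i(n\cdot\theta-m\cdot\hat\theta)}\,\hat\ell,\qquad
\underline\beta=2\pi i\sum_j\underline A_j\wedge\underline{\hat A}_j+\kappa .
$$
*The connection forms of $\ell$ and $\hat\ell$ are affine in $m$ and $n$ respectively.*

*Proof.* In our coordinates $\mathrm{ev}_s^*A=\sigma^*\mathrm{ev}_s^*A+d\theta$, and similarly for $\hat A$. Substitute these into $\underline\beta-2\pi i\sum_j\underline A_j\wedge\underline{\hat A}_j$. All terms containing $d\theta$ or $d\hat\theta$ cancel. What remains is a form $\kappa$ on $U$, independent of $m$ and $n$.

Next,
$$
\iota_K\underline\beta=2\pi i\int_0^1\Big(A(\dot x(s))\cdot\mathrm{ev}_s^*\hat A-\hat A(\dot{\hat x}(s))\cdot\mathrm{ev}_s^*A\Big)ds+\iota_K\underline\Lambda .
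$$
Let $\alpha_0$ be the pullback of this form by $(\sigma,\hat\sigma)$. The same substitution gives
$$
\iota_K\underline\beta=\alpha_0+2\pi i\big(m\cdot\hat{\mathsf a}-n\cdot\mathsf a+(w_0+m)\cdot d\hat\theta-(\hat w_0+n)\cdot d\theta\big). \tag{3.1}
$$

Radial parallel transport in the convex set $U$ gives a unit frame $\ell_0$ of $\sigma^*\mathcal L$. Write $\nabla\ell_0=\alpha_1\ell_0$, and define
$$
\ell(x)=P(x,\hat\sigma)^{-1}P(\sigma,\hat\sigma)\ell_0,\qquad \hat\ell(\hat x)=P(\sigma,\hat x)\ell_0 .
$$
By (2.1) and (3.1),
$$
\begin{aligned}
\nabla\ell&=\big(\alpha_1+2\pi i(m\cdot\hat{\mathsf a}-\hat w_0\cdot d\theta)\big)\ell,\\
\nabla\hat\ell&=\big(\alpha_1-\alpha_0+2\pi i(n\cdot\mathsf a-w_0\cdot d\hat\theta)\big)\hat\ell .
\end{aligned}\tag{3.2}
$$
Write $P\ell=k\hat\ell$ with $|k|=1$, and differentiate. Equations (2.1), (3.1) and (3.2) give
$$k^{-1}dk=2\pi i(n\cdot d\theta-m\cdot d\hat\theta).$$
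Since $U\times T\times T$ is connected, the lemma follows. ∎

For $I\subset\{1,\dots,r\}$ let $\underline A^I$ be the ordered product of the $\underline A_j$ with $j\in I$. On the sheet $m$, each $\omega\in C$ has a unique Fourier expansion
$$
\omega=\sum_{I}\sum_{n\in\mathbb Z^r}\omega_{Imn}\wedge\underline A^I\,e^{-2\pi i\,n\cdot\theta}\,\ell,\qquad \omega_{Imn}\in\Omega(U). \tag{3.3}
$$
The term indexed by $(m,n)$ has winding $w_0+m$. By (3.2), its momentum is $\hat w_0+n$, in the sense that this is the eigenvalue of $-\frac1{2\pi i}\nabla_{\partial/\partial\theta}$ on $e^{-2\pi i\,n\cdot\theta}\ell$. Neither number need be integral. This is why no condition on holonomy is needed.

**Definition 3.2.** A form $\omega\in C$ belongs to $\mathcal S$ if the following holds for every plot $\mathrm p:\Delta\to LZ$. Pull $\omega$ back to $\Delta\times\Gamma$ by $(y,m,\theta)\mapsto\mathrm p(y)\cdot(m,\theta)$. Then every iterated covariant partial derivative of every coefficient is $O(|m|^{-N})$ for all $N$, uniformly on compact subsets of $\Delta\times T$. The corresponding weighted suprema define the topology of $\mathcal S$.

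Call a family $(\omega_{Imn})$ *rapidly decreasing* if, for every $N$, the forms $(1+|m|+|n|)^N\omega_{Imn}$ are bounded in $\Omega(U)$.

**Lemma 3.3.** *A form lies in $\mathcal S$ if and only if its coefficients (3.3) are rapidly decreasing over every admissible $O$. Every rapidly decreasing family defines a smooth form over $O$. The space $\mathcal S$ is preserved by $D$, by rotations, by $\iota_j$, and by multiplication by $\underline A_j$ and by $\Omega(LX)$.*

*Proof.* Locally, any plot has the form $\sigma(b(y))\cdot(m_0,\theta_0(y))$. Translation by $(m_0,\theta_0(y))$ preserves the decay condition, so it suffices to test the plots $\sigma\circ b$.

The connection form of $\ell$ is affine in $m$. We may therefore replace covariant derivatives by ordinary derivatives in this frame. The first two assertions now follow from the usual estimates for Fourier series with parameters, together with §2. These estimates also show that the topology of $\mathcal S$ is given by the weighted seminorms of the coefficients.

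By (3.2), $\nabla$ acts on the coefficients through $d$, wedge products with fixed forms on $U$, and multiplication by components of $m$ and $n$. The form $\underline H$ is $\Gamma$-invariant, so it is a fixed polynomial in the $\underline A_j$ with coefficients in $\Omega(U)$. The field $K$ projects to the rotation field on $B$, and $\iota_K\underline A=w_0+m$. All these operations preserve rapid decrease, so $D\mathcal S\subset\mathcal S$.

Rotations preserve Definition 3.2, because they preserve $\nabla$ and
$$\tau_t\big(x\cdot(m,\theta)\big)=\tau_t(x)\cdot(m,\theta+mt).$$
The remaining assertions are clear from (3.3). ∎

## 4. Proof of Theorem A(1)–(4)

**Invertibility.** Let $a,\hat a,a'$ be $r$-tuples of odd variables. Let $\int_a$ extract the coefficient of $a_1\cdots a_r$, written on the right. Put
$$
\mathsf Fp=\int_a e^{-2\pi i\,a\cdot\hat a}\,p(a),\qquad \hat{\mathsf F}q=\int_{\hat a}e^{2\pi i\,a'\cdot\hat a}\,q(\hat a).
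$$
Then $\hat{\mathsf F}\mathsf Fp=\int_{\hat a}\int_ap(a)\,e^{2\pi i\,\hat a\cdot(a-a')}$. The part of the exponential of top degree in $\hat a$ is
$$
\lambda_r\,\hat a_1\cdots\hat a_r\,(a_1-a_1')\cdots(a_r-a_r'),\qquad \lambda_r=(-1)^{r(r-1)/2}(2\pi i)^r .
$$
In a product with this expression, $p(a)$ may be replaced by $p(a')$. Hence $\hat{\mathsf F}\mathsf F=\lambda_r$.

Now let $\omega\in\mathcal S$. Insert (3.3) and Lemma 3.1 into (1.3). On the sheet $n$ of $L\hat Z$, integration in $\theta$ selects the $n$th Fourier coefficient, and we get
$$
\mathsf T\omega=\sum_I\sum_{m\in\mathbb Z^r}c_{mn}\,e^{-\kappa}\,\omega_{Imn}\wedge\mathsf F(\underline A^I)\,e^{-2\pi i\,m\cdot\hat\theta}\,\hat\ell . \tag{4.1}
$$
Here $\mathsf F(\underline A^I)$ is a constant multiple of $\underline{\hat A}^{I^c}$, where $I^c$ is the complement of $I$.

Since $|c_{mn}|=1$, the coefficients in (4.1) are rapidly decreasing. By Lemma 3.3, the integral (1.3) converges along every plot, and $\mathsf T:\mathcal S\to\hat{\mathcal S}$ is continuous.

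The same computation applies to $\hat{\mathsf T}$, with $\overline{c_{mn}}$, $e^{\kappa}$ and $\hat{\mathsf F}$. It gives $\hat{\mathsf T}\mathsf T=\lambda_r$. By symmetry $\mathsf T\hat{\mathsf T}=\lambda_r$, which proves (1). The identity $\hat{\mathsf F}\mathsf F=\lambda_r$ also shows that $\mathsf T_0$ is invertible on invariant forms.

**The chain map property.** The submanifold $Y$ is rotation invariant, so (2.2) holds on $Y$. The field $K$ on $Y$ projects to the rotation field on $L\hat Z$. Hence integration over each torus in the fibre commutes with $\hat D$. The sum over these tori converges and $\hat D$ is continuous, so $\hat D\mathsf T=\mathsf TD$.

Rotations preserve the kernel and the orientation of the fibres, so $\mathsf T$ is equivariant. Linearity over $\Omega(LX)$ is clear from (1.3). This proves (2).

**Winding and momentum.** We have $\iota_j\underline\beta=2\pi i\,\underline{\hat A}_j$ and $\hat\iota_j\underline\beta=-2\pi i\,\underline A_j$. The fibre integral defining $\mathsf T$ kills the image of $\iota_j$ and commutes with $\hat\iota_j$. Therefore
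$$
\mathsf T\iota_j=2\pi i\,\underline{\hat A}_j\mathsf T,\qquad \hat\iota_j\mathsf T=2\pi i\,\mathsf T\underline A_j .
$$
Taking graded commutators with the differentials proves (3).

**Constant loops.** Over $\hat Z\subset L\hat Z$, the space $Y$ is a disjoint union of copies of $Z\times_X\hat Z$ indexed by $m\in\mathbb Z^r$. In the copy $m$, the loop in $Z$ is $s\mapsto z\cdot(ms)$ and has winding $m$.

By (2.1) and (3.1), on this copy $P$ transforms under the torus action on $\hat Z$ by the character $e^{-2\pi i\,m\cdot\hat\theta}$. The rest of the integrand is invariant. Averaging therefore kills all copies with $m\neq0$.

On the copy $m=0$ we have $P=1$ and $\underline\beta=\beta$. Since $\beta$ is invariant, the integral depends only on the $T$-average of $\omega|_Z$. This proves (4). ∎

## 5. Functions of the winding operator

For $\psi\in C^\infty(\mathbb R^r,\mathbb C)$ define, by Taylor expansion,
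$$
\psi(\mathbf W)=\sum_{\mu\in\mathbb N^r}\frac{(\partial^\mu\psi)(w)}{\mu!}\,(-\underline F)^\mu .
$$
The sum is finite in each degree. The map $\psi\mapsto\psi(\mathbf W)$ is an algebra homomorphism into the even, rotation invariant forms on $LZ$. Since $\mathbf W_j=-d_K\underline A_j$ and $\underline A_j$ is rotation invariant, $d_K\mathbf W_j=0$. The chain rule then gives $d_K\psi(\mathbf W)=0$.

**Proof of Theorem A(5).** Fix $R>0$. Choose $\chi_0\in C_c^\infty(\mathbb R^r)$ equal to $1$ on the ball of radius $R+1$ about $0$. Put
$$
\chi=\chi_0(\mathbf W),\qquad \zeta=-\sum_j\underline A_j\,\chi_j(\mathbf W),\qquad \chi_j(t)=\frac{t_j\,(1-\chi_0(t))}{|t|^2}.
$$
Then
$$
[D,\zeta]=d_K\zeta=1-\chi. \tag{5.1}
$$
On $\{|w|<R+1\}$ we have $\chi=1$ and $\zeta=0$.

Over a compact subset of a plot, only finitely many $m$ in Definition 3.2 meet the support of $\chi$. So multiplication by $\chi$ is a continuous map $C\to\mathcal S$. Each derivative of $\chi_j$ is bounded, so multiplication by $\zeta$ is continuous on $\mathcal S$ as well as on $C$.

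By (5.1), $\chi$ is a homotopy inverse of the inclusion $\mathcal S\subset C$. Finally, $\chi\omega\to\omega$ as $R\to\infty$, which proves density. ∎

**Proof of Theorem C.** Fix $\hat z\in\hat Z$. For $\hat\omega\in\hat C$, restrict its component of degree zero to the circle of constant loops $\hat z\cdot(t,0,\dots,0)$. Let $\epsilon_k(\hat\omega)$ be the coefficient of $e^{-2\pi ikt}$ in this function. For fixed $\hat\omega$, the sequence $\epsilon_k(\hat\omega)$ is bounded.

On constant loops $\hat D$ restricts to $d+\hat H$. So $\hat{\mathbf M}_1$ acts on the restricted function as $-\frac1{2\pi i}\partial_t$, and $\epsilon_k\hat{\mathbf M}_1=k\,\epsilon_k$.

Suppose $\Phi\mathbf W_1=\hat{\mathbf M}_1\Phi$. For $\psi\in C^\infty(\mathbb R,\mathbb C)$, the function $\psi(t)-\psi(k)$ is $t-k$ times a smooth function. Hence, for $\omega\in C^{S^1}$,
$$
\epsilon_k\big(\Phi(\psi(\mathbf W_1)\omega)\big)=\psi(k)\,\epsilon_k(\Phi\omega).
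$$
The left side is bounded in $k$, and the values $\psi(k)$ can be prescribed arbitrarily. So $\epsilon_k(\Phi\omega)=0$ for all but finitely many $k$. Thus every element of the image of $\Phi$ restricts to a trigonometric polynomial on our circle.

Take a smooth section of $\hat{\mathcal L}$ that is nonzero at $\hat z$, for example a local frame times a bump function. Averaging it over rotations does not change its value at $\hat z$. Multiply the average by $\underline b$, where $b\in C^\infty(\hat Z)$ equals $1$ at $\hat z$ and vanishes on an arc of the circle. The result lies in $\hat C^{S^1}$. Its restriction is nonzero and vanishes on an arc, so it is not a trigonometric polynomial. Hence $\Phi$ is not surjective. ∎

## 6. Proof of Theorem B

We will turn the homotopy equivalence $\mathsf T\chi:C\to\hat C$ into an isomorphism. The key step, Proposition 6.1, is to find a very large contractible summand of $C$ supported at large winding.

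### 6.1 Algebraic preliminaries

Put $\mathcal R=\Omega(LX)$. In this section a *complex* is a $\mathbb Z/2$-graded Hausdorff topological vector space with a graded left $\mathcal R$-module structure, a compatible $S^1$-action, and a continuous odd equivariant operator $D$ such that
$$
D(ax)=(d_Ka)x+(-1)^{|a|}aDx,\qquad D^2x=-\tfrac d{dt}\big|_{t=0}\tau_t^*x .
$$
A *map* $h$ is continuous, equivariant and homogeneous, and satisfies $h(ax)=(-1)^{|h||a|}a\,h(x)$. Every map commutes with $D^2$. A *morphism* is an even map commuting with $D$. Homotopies are odd maps.

Countable products of complexes and kernels of morphisms are complexes. In particular, retracts are direct summands.

We relabel the parity of $\hat C$ by $r$, leaving $\hat D$ and the module structure unchanged. Then $\mathsf T$ is even.

For a complex $E$, define its *cone* $E_\varepsilon=E\oplus\varepsilon E$, where $\varepsilon$ is an odd symbol, by
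$$
a\,(\varepsilon y)=(-1)^{|a|}\varepsilon\,ay,\qquad D(x+\varepsilon y)=Dx+y-\varepsilon Dy .
$$
It contains $E$ as a subcomplex. It is contractible, since $[D,\varepsilon]=1$. Any odd map $h:E\to E'$ gives a morphism
$$
h^\sharp:E_\varepsilon\to E',\qquad h^\sharp(x+\varepsilon y)=[D,h]x+hy. \tag{6.1}
$$
So every null-homotopic morphism on $E$ extends to $E_\varepsilon$.

Consider the contractible complex
$$N=(C_\varepsilon\oplus\hat C_\varepsilon)^{\mathbb N}.$$
If $N\cong G\oplus G'$, then $N\cong N^{\mathbb N}\cong G^{\mathbb N}\oplus G'^{\,\mathbb N}$. Since $G\oplus G^{\mathbb N}\cong G^{\mathbb N}$, we obtain
$$
G\oplus N\cong N\quad\text{for every retract }G\text{ of }N. \tag{6.2}
$$

### 6.2 A copy of $N$ at large winding

**Proposition 6.1.** *There are morphisms $\mathsf i:N\to C$ and $\mathsf q:C\to N$ such that $\mathsf q\mathsf i=1$, $\mathrm{res}\circ\mathsf i=0$, and $\mathsf q$ kills all forms supported in $\{|w|\le R\}$. The same holds for $\hat C$.*

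*Proof.* Write $N=E_\varepsilon$ with $E=\prod_{l\in\mathbb N}E_l$. Each $E_l$ is $C$ or $\hat C$, and so consists of forms on $M_l=LZ$ or $M_l=L\hat Z$.

*Step 1: a slice for the rotation.* For $v\in V$ let $z(v)=\int_0^1v_1(s)e^{-2\pi is}ds$, where $v_1$ is the first component of $v$. Then $V\cong\mathbb C\oplus V'$, with $V'=\ker z$. Shifting the positive Fourier modes of $v_1$ by one gives an isomorphism of Fréchet spaces $V\cong V'$.

Regard $z$ as a function on $LZ$ through the oscillation. It satisfies $z\circ\tau_t=e^{2\pi it}z$. Let
$$\Sigma=\{x\in LZ: z(x)\in(0,\infty)\},\qquad \varrho=z|_\Sigma .$$
The map $(t,x)\mapsto\tau_tx$ identifies $S^1\times\Sigma$ with the open set $\{z\ne0\}$. On this set the form $\eta=-dt$ is rotation invariant and satisfies
$$
d_K\eta=1,\qquad \eta|_\Sigma=0 .
$$

Over an admissible $O$, each sheet of $LZ$ meets $\Sigma$ in
$$O\times V'\times T\times(0,\infty)\ \cong\ (O\times V\times T)\times(0,\infty).$$
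We call these intersections the sheets of $\Sigma$. Thus any sheet of $\Sigma$ is diffeomorphic, over $O$, to the product of any sheet of $M_l$ with the $\varrho$-axis. The frames of Lemma 3.1 identify the line bundles.

*Step 2: a retraction of modules.* We construct even $\mathcal R$-linear operators
$$
J:E\to\Omega(\Sigma,\mathcal L),\qquad Q:\Omega(\Sigma,\mathcal L)\to E,\qquad QJ=1 .
$$
They need not be compatible with differentials.

The manifold $LX$ is Lindelöf and smoothly paracompact [KM, §42]. So there is a countable family of real smooth functions $\psi_\nu$ with $\sum\psi_\nu^2=1$, whose supports are locally finite and lie in admissible sets $O_\nu$.

Enumerate the triples $(l,\nu,m)$, where $m\in\mathbb Z^r$ labels a sheet of $M_l$ over $O_\nu$. For each triple in turn, choose a sheet $\Sigma_{l\nu m}$ of $\Sigma$ over $O_\nu$. Since $w_0$ is bounded on $O_\nu$, we can arrange that the ranges of $|w|$ on these sheets lie in disjoint compact subintervals of $(R,\infty)$ that tend to infinity. The chosen sheets are then disjoint and locally finite.

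Choose $\vartheta\in C_c^\infty((1,2))$ with integral $1$. Let $\delta_l=1$ if the parity conventions of $E_l$ and of the target $C$ differ, and let $\delta_l=0$ otherwise. Use Step 1 to identify $\Sigma_{l\nu m}$ with the product of the sheet $m$ of $M_l|_{O_\nu}$ and the $\varrho$-axis. For $y=(y_l)\in E$ set
$$
Jy=\psi_\nu\,y_l\wedge\vartheta(\varrho)\,(d\varrho)^{\delta_l}\quad\text{on }\Sigma_{l\nu m},
$$
and set $Jy=0$ elsewhere. This form is smooth, because each sheet is open and closed in $\Sigma|_{O_\nu}$, the support of $\psi_\nu$ lies in $O_\nu$, and the chosen sheets are locally finite.

For $\omega\in\Omega(\Sigma,\mathcal L)$, let $\omega_{l\nu}$ be the form on $M_l|_{O_\nu}$ whose value on the sheet $m$ is the fibre integral
$$
\int_{1\le\varrho\le2}\omega|_{\Sigma_{l\nu m}}\wedge(d\varrho)^{1-\delta_l}.
$$
Set $(Q\omega)_l=\sum_\nu\psi_\nu\,\omega_{l\nu}$. All identifications cover the identity of $LX$, so $J$ and $Q$ are $\mathcal R$-linear. Moreover $QJ=\sum\psi_\nu^2=1$.

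*Step 3: equivariance.* For $y\in E$, let $\tilde y$ be the form on $S^1\times\Sigma$ with no $dt$ component such that
$$
(\tau_t^*\tilde y)|_\Sigma=J\tau_t^*y\quad\text{for all }t .
$$
It is supported in $\{1\le|z|\le2\}$, so it extends by zero to $LZ$. Define
$$
\mathsf jy=\eta\wedge\tilde y,\qquad \mathsf k\omega=\int_0^1\tau_{-t}^*\,Q\big((\tau_t^*\omega)|_\Sigma\big)\,dt .
$$

Both operators are equivariant. Both are continuous, since they are built from the continuous operations of §2 and locally finite sums. The operator $\mathsf k:C\to E$ is even, and it is $\mathcal R$-linear because $Q$ is.

For $a\in\mathcal R$, the forms $a\tilde y$ and $\widetilde{ay}$ agree on every slice $\{t\}\times\Sigma$. Their difference is therefore a multiple of $\eta$. Hence $\mathsf j:E\to C$ is an odd map.

We have $\mathsf k\tilde y=y$. Also, $\mathsf k$ kills multiples of $\eta$, because $\eta$ is invariant and $\eta|_\Sigma=0$. Since $D\mathsf jy=\tilde y-\eta\wedge D\tilde y$, it follows that
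$$
\mathsf k\mathsf j=0,\qquad \mathsf kD\mathsf j=1. \tag{6.3}
$$

*Step 4: morphisms.* Put $\mathsf k'=\mathsf kD-D\mathsf k$. This is an odd map. It anticommutes with $D$, because $\mathsf k$ commutes with $D^2$. Therefore
$$
\mathsf i=\mathsf j^\sharp:N\to C,\qquad \mathsf q=\mathsf k+\varepsilon\mathsf k':C\to N
$$
are morphisms. By (6.3), $\mathsf q\mathsf i(\varepsilon y)=\varepsilon y$. Since $y=D(\varepsilon y)+\varepsilon Dy$, we get $\mathsf q\mathsf i=1$.

Forms in the image of $\mathsf i$ vanish on $\{|z|<1\}$, which contains the constant loops. So $\mathrm{res}\circ\mathsf i=0$. The function $w$ is rotation invariant and $|w|>R$ on the chosen sheets. So $\mathsf k$, and hence $\mathsf q$, kills forms supported in $\{|w|\le R\}$.

The proof for $\hat C$ is the same. ∎

### 6.3 Construction of $\Phi$

Take $\chi,\zeta$ and their duals from §5, for the given $R$. Define morphisms
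$$
f=\mathsf T\chi:C\to\hat C,\qquad g=\mathsf T^{-1}\hat\chi:\hat C\to C,\qquad \varphi=1-gf .
$$
By (5.1),
$$
\varphi=(1-\chi)+\mathsf T^{-1}(1-\hat\chi)\mathsf T\chi=[D,h],\qquad h=\zeta+\mathsf T^{-1}\hat\zeta\,\mathsf T\chi .
$$
Symmetrically, $fg$ is homotopic to the identity. Near constant loops we have $\chi=\hat\chi=1$ and $\zeta=\hat\zeta=0$. Theorem A(4) therefore gives
$$
\mathrm{res}\,f=\mathsf T_0\,\mathrm{res},\qquad \mathrm{res}\,g=\mathsf T_0^{-1}\mathrm{res},\qquad \mathrm{res}\,\varphi=0,\qquad \mathrm{res}\,h^\sharp=0. \tag{6.4}
$$

*A stable isomorphism.* Define morphisms
$$
\begin{aligned}
\mu&:C\to\hat C\oplus C_\varepsilon, & \mu(x)&=(fx,\varphi x),\\
\mu'&:\hat C\oplus C_\varepsilon\to C, & \mu'(y,c)&=(1+\varphi)gy+h^\sharp c .
\end{aligned}
$$
Then $\mu'\mu=(1+\varphi)(1-\varphi)+\varphi^2=1$. Put $G=\ker\mu'$. The map $(x,\xi)\mapsto\mu x+\xi$ is an isomorphism
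$$
C\oplus G\cong\hat C\oplus C_\varepsilon . \tag{6.5}
$$

We claim that $G$ is a retract of $N$. Write the projection $1-\mu\mu'$ onto $G$ as $(y,c)\mapsto p_1y+p_2c$. It kills the image of $\mu$, so $p_1f=-p_2\varphi$. This morphism factors through the contractible complex $C_\varepsilon$. Hence $p_1\simeq p_1fg\simeq0$, where $\simeq$ denotes homotopy.

By (6.1), $p_1$ extends to $\hat C_\varepsilon$. So the projection onto $G$ extends to $\hat C_\varepsilon\oplus C_\varepsilon$, which is a factor of $N$. This proves the claim.

Apply (6.2) to $G$ and to $C_\varepsilon$, and use (6.5). We obtain an isomorphism
$$
\Psi:\ C\oplus N\ \cong\ C\oplus G\oplus N\ \cong\ \hat C\oplus C_\varepsilon\oplus N\ \cong\ \hat C\oplus N .
$$
Its matrix entry from $C$ to $\hat C$ is $f$. If $\varphi x=0$, then $\Psi(x,0)=(fx,0)$.

*Removing $N$.* Choose an isomorphism $(s_1,s_2):N\to N\oplus N$. By Proposition 6.1 we have $C=\ker\mathsf q\oplus\mathsf iN$. Hence
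$$
\Theta:C\to C\oplus N,\qquad \Theta x=\big(x-\mathsf i\mathsf qx+\mathsf is_1\mathsf qx,\ s_2\mathsf qx\big)
$$
is an isomorphism. Define $\hat\Theta$ in the same way, and put
$$
\Phi=\hat\Theta^{-1}\,\Psi\,\Theta:C\to\hat C .
$$

We check the four assertions of Theorem B.

1. The three factors are isomorphisms of complexes in the sense of §6.1. So $\Phi$ and its inverse are continuous, equivariant and $\mathcal R$-linear, and they intertwine $D$ and $\hat D$.

2. The difference $\Phi-f$ is a finite sum of morphisms that factor through the contractible complex $N$. So $\Phi\simeq f$. On $\mathcal S$ we have $f\simeq\mathsf T$, by (5.1).

3. Let $\omega$ have winding and momentum at most $R$. Then $f\omega=\mathsf T\omega$ and $\varphi\omega=0$. Also $\mathsf q\omega=0$ and $\hat{\mathsf q}\mathsf T\omega=0$. Therefore
$$\Psi\Theta\omega=\Psi(\omega,0)=(\mathsf T\omega,0)=\hat\Theta\,\mathsf T\omega .$$

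4. Extend $\mathrm{res}$ by zero on the summands $N$ and $C_\varepsilon$. By Proposition 6.1, $\Theta$ and $\hat\Theta$ preserve $\mathrm{res}$. If $(y,c)\in G$, apply $\mathrm{res}$ to the equation $\mu'(y,c)=0$. By (6.4) this gives $\mathrm{res}\,y=0$. Hence $\mathrm{res}\,\Psi=\mathsf T_0\,\mathrm{res}$, and so $\mathrm{res}\,\Phi=\mathsf T_0\,\mathrm{res}$.

Since $\Phi$ is equivariant, it restricts to an isomorphism $(C^{S^1},D)\to(\hat C^{S^1},\hat D)$. Restoring $u$ as in §1.1 gives the isomorphism between (1.2) and its dual. ∎
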